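\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
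\title[Isoparametric foliation and Ledger conditions]{\textbf{Isoparametric foliation, Ledger conditions and the problem of Besse}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The focal submanifolds of isoparametric hypersurfaces in spheres with $g=4$ are known to be $\cA$-manifolds. We extend this theorem to arbitrary codimension, where the extreme focal submanifolds that are $\cA$-manifolds can be read off from the highest root. For $g=4$ we show that the next Ledger condition holds exactly on the homogeneous focal submanifolds, which are all geodesic orbit spaces, and that every local isometry between focal submanifolds is a congruence. As a consequence, we list all the focal submanifolds which answer problem 16.56 (i) of Besse and classify them up to local isometry.
\end{abstract}

\section{\textbf{Introduction}}

Among the generalizations of the Einstein condition introduced by A. Gray (\cite{Gra}) is the class of $\cA$-manifolds, whose Ricci tensor $\rho$ is cyclic parallel. In terms of the Jacobi operator $R_X=R(\cdot,X)X$, this is the first of the two \emph{Ledger conditions}
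\begin{eqnarray*}
(L_3)&:&\tr R_{\gamma'}\ \text{ is constant along every geodesic }\gamma,\\
(L_5)&:&\tr R_{\gamma'}^2\ \text{ is constant along every geodesic }\gamma.
\end{eqnarray*}
Both hold on \emph{D'Atri spaces}, whose local geodesic symmetries preserve volume. Both also hold on \emph{$\mathfrak C$-spaces}, where all eigenvalues of $R_{\gamma'}$ are constant along geodesics. A \emph{g.o. space}, in which every geodesic is an orbit of a one-parameter group of isometries, belongs to both classes (cf. \cite{KPV}). It is an old question whether D'Atri spaces and $\mathfrak C$-spaces must be locally homogeneous. For the larger class $\cA$, Besse (\cite{Bes}, 16.56 (i)) asked for examples with non-parallel Ricci tensor which are neither locally homogeneous nor local products. The first ones were circle bundles (\cite{Jel}, \cite{PT}).

Tang and Yan (\cite{TY}) found a new source of examples. They proved that the focal submanifolds of isoparametric hypersurfaces with $g=4$ principal curvatures are $\cA$-manifolds, leaving aside the multiplicities $(7,8)$. They also determined the Ricci parallel ones, and showed that one infinite series answers Besse's problem. Li and Yan (\cite{LY}) removed the exception, and proved that for $g=6$ exactly one focal submanifold in each family is an $\cA$-manifold. Three questions remain: \emph{What happens in higher codimension? Which focal submanifolds satisfy the stronger conditions above? Which of them answer Besse's problem?}

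We first recall the setting. The leaves of a compact, full, irreducible isoparametric foliation of rank $r\ge2$ in Euclidean space are parametrized by a chamber of a Coxeter group. The $r$ edges of the chamber give $r$ submanifolds $M_1,\dots,M_r$ of the unit sphere, which we call the \emph{extreme focal submanifolds}. For $r=2$ they are the two focal submanifolds of an isoparametric hypersurface with $g\geq3$. They have codimensions $m_1+1$ and $m_2+1$, where $m_1,m_2$ are the multiplicities. Every such foliation either consists of the orbits of the isotropy representation of a symmetric space, or has $r=2$, $g=4$ and is of OT-FKM type (\cite{Tho}, \cite{DN}, \cite{Miy}, \cite{CCJ}, \cite{Chi}). For $g=4$, only two homogeneous families, with $(m_1,m_2)=(2,2),(4,5)$, are not of OT-FKM type.

An OT-FKM family (\cite{OT}, \cite{FKM}) comes from symmetric matrices $P_0,\dots,P_m$ on $\R^{2l}$ with $P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}$. Here $l=k\delta(m)\ge m+2$, where $\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(m+8)=16\delta(m)$. The multiplicities are $(m,l-m-1)$. Writing $P(a)=\sum a_\alpha P_\alpha$, we have
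\begin{eqnarray*}
M_1&=&\{x\in S^{2l-1}~|~\la P_\alpha x,x\ra=0 \text{ for all }\alpha\},\\
M_2&=&\{x\in S^{2l-1}~|~P(y)x=x\text{ for some }y\in S^m\}.
\end{eqnarray*}
For $4\,|\,m$, the family is \emph{definite} if $P_0\cdots P_m=\pm Id$, and \emph{indefinite} otherwise. By \cite{FKM} there are congruences, which interchange $M_1$ and $M_2$,
\begin{equation}\label{cong}
(2,1)\cong(1,2),\quad(6,1)\cong(1,6),\quad(5,2)\cong(2,5),\quad \text{indefinite }(4,3)\cong(3,4).
\end{equation}

Our first result extends the theorems of \cite{TY} and \cite{LY} to every rank.

\begin{thm}\label{thmA}
Consider the isotropy representation of an irreducible symmetric space of rank $r\geq 2$, with highest restricted root $\sum d_i\alpha_i$. Let $M_i$ be the extreme focal submanifold through the edge on which all simple roots except $\alpha_i$ vanish. Then $M_i$ is an $\cA$-manifold if and only if $d_i\le2$.
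\end{thm}

Together with the OT-FKM case, this covers every irreducible isoparametric foliation. If the Coxeter group is of type $A$, $B$ or $D$, all extreme focal submanifolds are $\cA$-manifolds. For $G_2,F_4,E_6,E_7,E_8$, exactly $1,2,5,4,2$ of them are, respectively.

The main result tells how far the theorem of Tang and Yan can be strengthened.

\begin{thm}\label{thmB}
For a focal submanifold $M$ of an isoparametric hypersurface in a sphere with $g=4$, the following are equivalent:
\begin{itemize}
\item[(a)] $M$ satisfies $(L_5)$;
\item[(b)] $M$ is a D'Atri space;
\item[(c)] $M$ is a $\mathfrak C$-space;
\item[(d)] $M$ is a g.o. space;
\item[(e)] $M$ is locally homogeneous;
\item[(f)] the eigenvalues of the Ricci tensor of $M$ are constant;
\item[(g)] $M$ is one of the following:
\begin{itemize}
\item[(i)] either focal submanifold of a family not of OT-FKM type;
\item[(ii)] either focal submanifold of an OT-FKM family which has $m\le2$, or is definite with $m=4$, or has $(m_1,m_2)=(5,2),(6,1),(9,6)$;
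\item[(iii)] the $M_2$ with $m=3$, the $M_1$ of the indefinite $(4,3)$ family, or the $M_1$ of the definite $(8,7)$ family.
\end{itemize}
\end{itemize}
\end{thm}

\begin{cor}\label{corg}
For any $g$, a focal submanifold of an isoparametric hypersurface in a sphere satisfies $(L_3)$ and $(L_5)$ if and only if its universal cover is a g.o. space. This always holds for $g\le3$. For $g=6$ it holds only for the focal submanifold with $m_1=m_2=1$ and $d_i=2$.
\end{cor}

In particular, no focal submanifold is an inhomogeneous D'Atri space or $\mathfrak C$-space. Next, for $g=4$ the metric alone determines the embedding.

\begin{thm}\label{thmC}
Let $M$ and $M'$ be focal submanifolds of isoparametric hypersurfaces in unit spheres with $g=4$. Every isometry between connected open subsets of $M$ and $M'$ is the restriction of a linear isometry of the ambient Euclidean spaces which maps $M$ onto $M'$.
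\end{thm}

\begin{cor}\label{corB}
A focal submanifold of an irreducible isoparametric foliation answers Besse's problem if and only if $r=2$, $g=4$ and it does not appear in Theorem \ref{thmB} (g). All these examples are compact and simply connected, and two of them are locally isometric only if they are congruent.
\end{cor}

\begin{rem}
Transitive groups of \emph{ambient} isometries on focal submanifolds were studied in \cite{FKM} and \cite{Kra}, and the homogeneous spaces in (g) are familiar (for their g.o. metrics compare \cite{Tam}). The main point of Theorem \ref{thmB} is that (a) and (f) fail on all the others. Intrinsic inhomogeneity was shown in \cite{TY} for the $M_1$ with multiplicities $(3,4k)$. By the results of \cite{GTY} on Condition A, it also holds for the $M_1$ with $(7,8k)$ and the $M_2$ with $(8,7)$. When the first eigenspace of the Laplacian consists of the linear functions, as is proved in \cite{TY2} for small codimension, the extension of \emph{global} isometries follows at once. We do not study $(L_5)$ for $r\ge3$, nor $(L_3)$ on leaves that are not extreme.
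\end{rem}

\section{\textbf{$\cA$-manifolds}}

This section proves Theorem \ref{thmA}. Let $\fg=\fk\oplus\fp$ be the noncompact real simple Lie algebra of the symmetric space or of its dual, with Cartan involution $\theta$. We use the inner product given by the Killing form and $\theta$, so that $\ad\fp$ is symmetric and $\ad\fk$ is skew. Choose $z_0$ in the maximal abelian subspace of $\fp$ with $\alpha_j(z_0)=\delta_{ij}$. Then $M=\Ad(K)z_0$ is homothetic to $M_i$.

The eigenspaces of $\ad z_0$ give a grading $\fg=\bigoplus_{|j|\le d}\fg_j$, with $d=d_i$. It is standard that $\fg_1$ is an irreducible $\fg_0$-module and that $\fg_2=[\fg_1,\fg_1]$. Put $\fk_j=(1+\theta)\fg_j$ and $\fp_0=\fp\cap\fg_0$. The map $X\mapsto[X,z_0]$ identifies $\bigoplus_{j\ge1}\fk_j$ with $T_{z_0}M$, and the induced metric becomes $\sum j^2|X_j|^2$.

The normal space in the sphere is $\fn=\fp_0\ominus\R z_0$, and $A_\xi[X,z_0]=-[X,\xi]$ (cf. \cite{BCO}). Thus $A_\xi$ corresponds to $-\frac1j\ad\xi$ on $\fg_j$. Since $\fn\subset[\fg_0,\fg_0]$, $M$ is minimal. By the Gauss equation, $\rho$ differs from a constant multiple of the metric by the quadratic form
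$$\la CX,X\ra,\qquad C=\sum_\xi(\ad\xi)^2\ge0,$$
where $\xi$ runs over an orthonormal basis of $\fn$.

Write a geodesic as $\Ad(k(t))z_0$ with $k^{-1}k'=X=\sum_{j\ge1}X_j$, and put $Y=\sum j^2X_j$. Conservation of the momentum $\Ad(k)Y$ gives
\begin{equation}\label{euler}
Y'=[Y,X]=\sum_{a<b}(a^2-b^2)[X_a,X_b].
\end{equation}

\subsection{The case $d\le2$}
Here (\ref{euler}) reads
\begin{equation}\label{euler2}
X_2'=0,\qquad X_1'=3[X_2,X_1].
\end{equation}
So it suffices to show that $C|_{\fk_1}$ commutes with $\ad\fk_2$. For $j=0,2$, let $C_j=\sum(\ad Z)^2$, summed over an orthonormal basis of $\fk_j$.

The Casimir operator of $\fg_0$ is $C+(\ad z_0)^2/|z_0|^2-C_0$. It is symmetric, hence a scalar on $\fg_1$. Next let $\{u_a\}$ be an orthonormal basis of $\fg_2$. As $\fg_{\pm3}=0$, we have $C_2=\frac12\sum\ad u_a\ad\theta u_a$ on $\fg_1$. This operator commutes with $\fg_0$, because $\{-\theta u_a\}$ is the dual basis for the Killing form. So it is a scalar too.

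All these operators commute with $\theta$. Hence $C|_{\fk_1}$ differs by a scalar from $C_0+C_2$. Up to sign, this is the Casimir operator of the subalgebra $\fk_0\oplus\fk_2$, so it commutes with $\ad\fk_2$.

\subsection{The case $d\ge3$}
Suppose that $M$ is an $\cA$-manifold. By (\ref{euler}), $\sum_j j^{-2}\la CX_j,[Y,X]\ra=0$ for all $X$. Take $X=\sum_{j=1}^3(e_j+\theta e_j)$ with $e_j\in\fg_j$. The terms linear in $e_3$ give
\begin{equation}\label{123}
15\la[Ce_1,e_2],e_3\ra-6\la[e_1,Ce_2],e_3\ra+\la[e_1,e_2],Ce_3\ra=0.
\end{equation}

Let $\beta$ be a root of maximal height among those with $\beta(z_0)=2$, and let $e_2\ne0$ lie in its root space. The root spaces of the $\alpha_j$, $j\neq i$, annihilate $e_2$. Since $\beta$ is not the highest root, there is $e_1$ in the root space of $\alpha_i$ with $e_3:=[e_1,e_2]\ne0$.

Let $\Delta_0^+$ be the set of positive roots vanishing on $z_0$, and $\varrho$ half their sum, counted with multiplicities. Denote by $\bar\gamma$ the component of a root $\gamma$ orthogonal to $z_0$. For a unit root vector $u$ of $\alpha\in\Delta_0^+$, the bracket $[u,\theta u]$ acts on the root space of $\gamma$ as $-\la\alpha,\gamma\ra$. Moreover $[u,e_2]=0$ and $[\theta u,e_1]=0$. Use a basis of $\fn$ consisting of vectors $(u-\theta u)/\sqrt2$ and vectors of the maximal abelian subspace. Then the component of $Ce_j$ in the root space of $e_j$ is $c_je_j$, where
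$$c_1=|\bar\alpha_i|^2-\la\alpha_i,\varrho\ra>0,\qquad c_2=|\bar\beta|^2+\la\beta,\varrho\ra.$$
Only these components contribute to the first two terms of (\ref{123}), and the third term is non-negative. Therefore $15c_1\le6c_2$.

Now let $w_0$ be the longest element of the Weyl group of $\Delta_0^+$. If $\gamma$ is a root with $\gamma(z_0)=1$, then $w_0\gamma-\alpha_i$ is a non-negative combination of the $\alpha_j$, $j\ne i$. Hence $\la\gamma,\varrho\ra=-\la w_0\gamma,\varrho\ra\le-\la\alpha_i,\varrho\ra$. As $\beta$ is a sum of two such roots, $\la\beta,\varrho\ra\le-2\la\alpha_i,\varrho\ra$.

Since $d\geq3$, the root system is exceptional, and in type $G_2$ the root $\beta$ is short. So $|\beta|^2\le2|\alpha_i|^2$, and
$$|\bar\beta|^2=|\beta|^2-4|z_0|^{-2}\le2|\bar\alpha_i|^2.$$
Thus $c_2\le2c_1$, which contradicts $15c_1\le 6c_2$. This proves Theorem \ref{thmA}.\hfill$\Box$

\section{\textbf{The condition $(L_5)$}}

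Let $M^n$ be a minimal submanifold of a unit sphere, with second fundamental form $B$. Let $A_\alpha$ be the shape operators for an orthonormal normal frame. For a tangent vector $X$, put
$$S=\sum A_\alpha^2,\qquad b=B(X,X),\qquad G_{\alpha\beta}=\la A_\alpha X,A_\beta X\ra.$$
By the Gauss equation, the Ricci operator is $n-1-S$, and
$$R_X=|X|^2-X\otimes X+A_b-\sum A_\alpha X\otimes A_\alpha X.$$
Therefore
\begin{equation}\label{jac}
\tr R_X^2=(n-1)|X|^4-2|X|^2\tr G+\tr G^2+\tr A_b^2-2\sum\la A_\alpha A_bA_\alpha X,X\ra.
\end{equation}

Now let $M$ be a focal submanifold with $g=4$. Set $(\mu,\nu)=(m_1,m_2)$ for $M_1$ and $(\mu,\nu)=(m_2,m_1)$ for $M_2$. The codimension is $\mu+1$. For a unit normal $\xi$, the operator $A_\xi$ has eigenvalues $0,1,-1$ with multiplicities $\mu,\nu,\nu$. Polarizing $A_\xi^3=|\xi|^2A_\xi$ as in \cite{OT}, we get
\begin{equation}\label{OT}
\sum A_\alpha A_\xi A_\alpha+SA_\xi+A_\xi S=(\mu+3)A_\xi,\qquad\tr A_\xi A_\eta=2\nu\la\xi,\eta\ra.
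\end{equation}
So the last two terms of (\ref{jac}) add up to
\begin{equation}\label{jac4}
(2\nu-2\mu-6)|b|^2+4\la B(SX,X),b\ra.
\end{equation}

The next lemma is a finite-order version of the known fact that, in a D'Atri space, the volume of a small ball does not depend on its center (cf. \cite{KPV}).

\begin{lem}\label{vol}
If a focal submanifold with $g=4$ satisfies $(L_3)$ and $(L_5)$, then $\tr S^2$ is constant.
\end{lem}

\begin{proof}
Let $\vartheta$ be the volume density in normal coordinates at $x$. For a unit $X$, the Riccati equation gives
$$-\log\vartheta(tX)=\frac{f_1}{6}t^2+\frac{f_1'}{12}t^3+\Big(\frac{f_1''}{40}+\frac{f_2}{180}\Big)t^4+\Big(\frac{f_1'''}{180}+\frac{f_2'}{360}\Big)t^5+O(t^6),$$
where $f_j=\tr R_{\gamma'}^j$ along the geodesic $\gamma$ tangent to $X$. Hence $\vartheta(tX)-\vartheta(-tX)=O(t^7)$.

The derivative, in a direction $w$, of the volume of the ball of radius $t$ about $x$ is
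$$t^{n-1}\int_{|X|=1}\la w,X\ra\vartheta(tX)\,dX=O(t^{n+6}).$$
So the coefficient of $t^{n+4}$ in this volume is constant. By \cite{Gra2}, it is a non-zero multiple of $8|\rho|^2-3|R|^2+5\tau^2-18\Delta\tau$, where the scalar curvature $\tau$ is constant. Up to additive constants, the Gauss equation and (\ref{OT}) give $|\rho|^2=\tr S^2$ and $|R|^2=-2\sum\tr(A_\alpha A_\beta)^2=4\tr S^2$. The lemma follows.
\end{proof}

For a Clifford system and a skew matrix $\omega$, we write $\Omega=\sum_{\alpha<\beta}\omega_{\alpha\beta}P_\alpha P_\beta$. Then
\begin{equation}\label{comm}
[\Omega,P(a)]=2P(\omega a).
\end{equation}
These operators generate $Spin(m+1)$, which preserves $M_1$ and $M_2$. Hence $\la X,P_\alpha P_\beta x\ra$ is constant along any geodesic $x(t)$ with velocity $X$. A product of $j$ distinct $P_\alpha$ is symmetric for $j\equiv0,1$ and skew for $j\equiv2,3\pmod4$.

\subsection{$M_1$ of OT-FKM type}
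The vectors $P_\alpha x$ form an orthonormal normal frame. For $X\in T_xM_1$, put
$$\omega_{\alpha\beta}=\la X,P_\alpha P_\beta x\ra,\qquad p_\alpha=\la P_\alpha X,X\ra.$$
Then $b=-P(p)x$ and $G=|X|^2+\omega^2$. Taking the trace of $G$ gives
\begin{equation}\label{S1}
SX=(m+1)X-2\Omega x.
\end{equation}
Along a geodesic, $\omega$ is constant and $x''=-|X|^2x-P(p)x$, so $p'=-2\omega p$. Thus $G$ and $|b|$ are constant. In particular, we recover $(L_3)$.

\begin{lem}\label{L5M1}
$M_1$ satisfies $(L_5)$ if and only if $\la P(\omega p)\Omega x,X\ra=0$ for all $x$ and $X$.
\end{lem}

\begin{proof}
By (\ref{jac}), (\ref{jac4}) and (\ref{S1}), along a geodesic $\tr R_X^2$ equals a constant plus $-8\la P(p)\Omega x,X\ra$. By (\ref{comm}), the symmetric part of $P(p)\Omega$ is $-P(\omega p)$. So $\la P(p)\Omega X,X\ra=-\la\omega p,p\ra=0$, and also $\la P(p)\Omega x,x''\ra=0$. The derivative of $\la P(p)\Omega x,X\ra$ is therefore $-2\la P(\omega p)\Omega x,X\ra$.
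\end{proof}

\subsection{$M_2$ of OT-FKM type}
Using $Spin(m+1)$, we may assume that $x$ lies in $E=\ker(P_0-1)$. Latin indices run from $1$ to $m$. We recall the following from \cite{FKM} (see also \cite{TY}, \S2.1.2). The tangent vectors are
$$X=P(q)x+v,\qquad q\in\R^m,\quad v\in E,\quad v\perp x.$$
The normal space is the orthogonal complement of the $P_ix$ in $E^\perp$. With $\perp$ denoting projection to the normal space,
\begin{equation}\label{B2}
B(X,\tilde X)=\big(P(q)\tilde v+P(\tilde q)v\big)^\perp.
\end{equation}

Put $\omega_{ij}=\la v,P_iP_jx\ra$. Then $(P(q)v)^\perp=P(q)v+P(\omega q)x$, so $|b|^2=4|q|^2|v|^2-4|\omega q|^2$. Also $G=|q|^2+\sum(P_iv)^\perp\otimes(P_iv)^\perp$, and the vectors $(P_iv)^\perp$ have Gram matrix $|v|^2+\omega^2$. Taking the trace of $G$ gives
\begin{equation}\label{S2}
SX=(l-m)P(q)x+mv-2\Omega x.
\end{equation}
With $D=P(\omega q)P(q)$, which is skew, we obtain
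\begin{equation}\label{BS2}
\la B(SX,X),b\ra=\frac l2|b|^2-4|q|^2\sum_{i<j}\omega_{ij}^2+4\la\Omega x,Dx\ra.
\end{equation}

\begin{lem}\label{L5M2}
$M_2$ satisfies $(L_3)$. It satisfies $(L_5)$ if and only if $\la(\Omega D+D\Omega)x,v-\Omega x\ra=0$ for all $x\in E\cap M_2$ and all $X$.
\end{lem}

\begin{proof}
Let $x(t)$ be the geodesic with initial data $(x,X)$. The matrix $\Lambda_{\alpha\beta}=\la x',P_\alpha P_\beta x\ra$ is constant, with $\Lambda_{ij}=\omega_{ij}$ and $\Lambda_{i0}=q_i$. The associated operator is $\hat\Lambda=\Omega+P(q)P_0$.

The vector $y=(\la P_\alpha x(t),x(t)\ra)$ satisfies $P(y)x(t)=x(t)$, whence $y'=2\Lambda y$. By (\ref{comm}), $z(t)=e^{-t\hat\Lambda}x(t)$ stays in $E$. Moreover, the tangent vector $e^{-t\hat\Lambda}x'(t)$ at $z(t)$ has the same $q$, $\omega$ and $|v|$ as $X$.

So $\tr G$, $\tr G^2$ and $|b|$ are constant, which gives $(L_3)$. By (\ref{jac}), (\ref{jac4}) and (\ref{BS2}), $\tr R_{x'}^2$ equals a constant plus $16\la\Omega z,Dz\ra$. It remains to note that $z'(0)=X-\hat\Lambda x=v-\Omega x$.
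\end{proof}

\section{\textbf{Ricci eigenvalues of OT-FKM type}}

Our aim here is the following.

\begin{prop}\label{neg}
If a focal submanifold of OT-FKM type does not appear in Theorem \ref{thmB} (g), then its Ricci eigenvalues are not constant and it violates $(L_5)$.
\end{prop}

For a set $I$ of indices, let $P_I$ be the ordered product of the $P_\alpha$, $\alpha\in I$. Put
$$\varphi_I(x)=\la P_Ix,x\ra,\qquad\Psi=\sum_{|I|=4}\varphi_I^2.$$
Let $\Gamma(x)$ be the Gram matrix of the vectors $P_\alpha P_\beta x$, $\alpha<\beta$. In this section, for $M_2$ we take $x\in E$ and use only the indices $1,\dots,m$.

By (\ref{S1}) and (\ref{S2}), the Ricci eigenvalues are constant if and only if those of $\Gamma$ are. The diagonal entries of $\Gamma$ equal $1$. An off-diagonal entry is $\pm\varphi_I$ if the two pairs are disjoint with union $I$, and $0$ otherwise. Hence $\tr S^2-24\Psi$ is constant. By Lemma \ref{vol}, \emph{Proposition \ref{neg} holds whenever $\Psi$ is not constant}. We shall compare the mean of $\Psi$ with its value at special points.

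\subsection{Mean values}
\begin{lem}\label{mean}
For $m\ge5$, the means of $\Psi$ over $M_1$ and over the unit sphere of $E$ are, respectively,
$$\Psi_1=\binom{m+1}{4}\frac{l-2m+8}{(l+2)(l-m)},\qquad\Psi_2=\binom m4\frac{2}{l+2}.$$
The first formula also holds for $m=3$.
\end{lem}

\begin{proof}
Let $|I|=4$ and $|J|=5$. On $E$, $P_I$ is a symmetric involution. It is traceless, since it anticommutes with $P_iP_j$ for $i\in I$, $j\notin I$. So $\varphi_I^2$ has mean $2/(l+2)$.

On $\R^{2l}$, both $P_I$ and $P_J$ are traceless, since each anticommutes with some $P_\alpha$. For a traceless symmetric $T$, the minimality of $M_1$ gives
$$\Delta\la Tx,x\ra=-2(n+1)\la Tx,x\ra-2\sum\la P_\alpha TP_\alpha x,x\ra,\qquad n=2l-m-2.$$
Thus on $M_1$ (compare \cite{Sol} for quadratic eigenfunctions),
\begin{align*}
\Delta\varphi_I&=-4(l-4)\varphi_I,&|\nabla\varphi_I|^2&=4\Big(1-\varphi_I^2-\sum_{\alpha\notin I}\varphi_{I\cup\{\alpha\}}^2\Big),\\
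\Delta\varphi_J&=-4(l-m+4)\varphi_J,&|\nabla\varphi_J|^2&=4\Big(1-\varphi_J^2-\sum_{\alpha\in J}\varphi_{J\setminus\{\alpha\}}^2\Big).
\end{align*}
By $Spin(m+1)$-symmetry, the means $a_4$ of $\varphi_I^2$ and $a_5$ of $\varphi_J^2$ do not depend on $I$ and $J$. Integration by parts yields
$$(l-3)a_4+(m-3)a_5=1,\qquad5a_4+(l-m+5)a_5=1.$$
Solving for $a_4$ gives $\Psi_1$. For $m=3$ there is no $J$, and the first equation suffices.
\end{proof}

\subsection{Special points}
As in \cite{FKM} and \cite{TY}, we use common eigenvectors of commuting $4$-products. By a \emph{code} we mean a collection of $4$-sets of indices, called \emph{tetrads}, any two of which meet in an even number of points. We need the following standard codes and their disjoint unions:
\begin{itemize}
\item $\sd_{2s}$: the $\binom s2$ unions of two out of $s$ disjoint pairs;
\item $\se_7$: the $7$ complements of lines in the Fano plane;
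\item $\se_8$: the $14$ affine planes in $\F_2^3$.
\end{itemize}
The $P_I$ belonging to a code commute. At a common unit eigenvector $x$, the value $\Psi(x)$ is at least the number of tetrads. Moreover,
\begin{equation}\label{parity}
\varphi_J(x)=0\quad\text{if $J$ meets some tetrad in an odd number of points},
\end{equation}
because $P_J$ then anticommutes with the product over that tetrad.

If the code avoids the index $0$, we can take $x\in E$. If it covers all indices, then $x\in M_1$ by (\ref{parity}). We need three further ways of placing $x$ in $M_1$.

(1) Let $m=8$, with $\se_7$ on $\{0,\dots,6\}$. A common eigenspace has dimension $l/4\ge4$, and carries the Clifford system $\{P_7,P_8\}$. It therefore contains a unit $x$ with $\la P_7x,x\ra=\la P_8x,x\ra=0$.

(2) Let $m=10$, with $\sd_{10}$ on the pairs $\{0,1\},\dots,\{8,9\}$. A common eigenspace is invariant under the anticommuting operators $P_{10}$ and $P_0P_2P_4P_6P_8$. It therefore contains a unit $x$ with $\la P_{10}x,x\ra=0$.

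(3) In an indefinite family there is a submodule $V\oplus V$ on which $P_\alpha$ acts as $(P_\alpha,-P_\alpha)$. For any unit $u\in V$, the point $x=(u,u)/\sqrt2$ lies in $M_1$, and $\Psi(x)=\Psi(u)$.

\medskip
\noindent\textbf{The cases $m=3,4$.} For $m=3$ we have $\Psi_1=1/(l-3)<1$, while $\sd_4$ gives a point of $M_1$ with $\Psi=1$.

Let $m=4$ and let the family be indefinite. On $E$, the operator $P_1P_2P_3P_4$ has both eigenvalues $\pm1$, so $\Psi$ is not constant on $M_2$. If $k\ge3$, one eigenspace of $P_0\cdots P_4$ has dimension at least $16$, and hence meets $M_1$. At such a point each $\varphi_I$ equals some $\pm\la P_\alpha x,x\ra$, so $\Psi=0$. On the other hand, (3) gives a point of $M_1$ with $\Psi\ge1$.

\medskip
\noindent\textbf{The cases $m\ge5$.} Let $l_0$ be the least admissible value of $l$. The table gives the means for $l=l_0$, a code having a common eigenvector on the focal submanifold, and the number $\#$ of its tetrads.

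\begin{center}\small
\begin{tabular}{|c|c||c|c|c||c|c|c|}\hline
$m$&$l_0$&$\Psi_1$&code for $M_1$&$\#$&$\Psi_2$&code for $M_2$&$\#$\\\hline
5&8&3&$\sd_6$&3&1&$\sd_4$&1\\
6&8&7&$\se_7$&7&3&$\sd_6$&3\\
7&16&$<5$&$\se_8$&14&$<4$&$\se_7$&7\\
8&16&7&$\se_7$&7&$<8$&$\se_8$&14\\
9&16&10&$\sd_{10}$&10&14&$\se_8$&14\\
10&32&$<9$&$\sd_{10}$&10&$<13$&$\se_8$&14\\
11&64&$<8$&$\sd_{12}$&15&10&$\se_8$&14\\
12&64&10&$\se_7+\sd_6$&10&15&$\se_8+\sd_4$&15\\
13&128&$<8$&$\sd_{14}$&21&11&$\se_8$&14\\
14&128&$<10$&$\se_8+\se_7$&21&$<16$&$\sd_{14}$&21\\
15&128&$<14$&$\sd_{16}$&28&21&$\se_8+\se_7$&21\\
16&128&17&$\se_7+\sd_{10}$&17&28&$\se_8+\se_8$&28\\
$\ge17$&$\delta(m)$&$<12$&$\sd_{m+1}$ or $\se_7+\sd_{m-6}$&$\ge22$&$<24$&$\se_8+\se_8$&28\\\hline
\end{tabular}
\end{center}

The last row uses $\binom{m+1}4<12(\delta(m)+2)$. One checks this for $17\le m\le24$, and the step $m\mapsto m+8$ preserves it.

For $l>l_0$ the mean is strictly less than $\#$. Indeed, $\Psi_2$ decreases in $l$, and so does $\Psi_1$ when $m\le8$. When $m\ge9$ and $l\ge2l_0$, we have $\Psi_1<\binom{m+1}4/(l+2)<10$. Finally, in the indefinite $(8,7)$ family, (3) and $\se_8$ give a point of $M_1$ with $\Psi\ge14>\Psi_1$.

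Hence, outside the list (g), $\Psi$ can be constant only in five cases:
\begin{equation}\label{five}
M_1\text{ with }(12,51),\,(16,111);\qquad M_2\text{ with }(12,51),\,(15,112),\,(16,111).
\end{equation}

\subsection{The five exceptional cases}
In each case of (\ref{five}), the code in the table has two blocks, the first being $\se_7$ or $\se_8$. Let $x$ be a common unit eigenvector. Renumber so that $1,3$ lie in the first block and $2,4$ in the second. For $M_1$, take $2$ and $4$ in different pairs. By (\ref{parity}),
\begin{equation}\label{cross}
\varphi_I(x)=0\quad\text{for every $4$-set $I$ meeting both blocks.}
\end{equation}
For $M_1$ we also have
\begin{equation}\label{cross5}
\varphi_J(x)=0\quad\text{for every $5$-set }J\supset\{1,2,4\}.
\end{equation}
Indeed, if $J$ meets all tetrads of $\se_7$ evenly, it has three points in that block. Its remaining part is then $\{2,4\}$, which meets a tetrad of $\sd_6$ or $\sd_{10}$ in one point.

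Let $\omega$ be the skew matrix whose only non-zero entries above the diagonal are $\omega_{12}=\omega_{34}=1$. Put $\sigma=P_1P_2P_3P_4$. Then $\Omega=P_1P_2+P_3P_4$ and $\Omega^2=-2+2\sigma$. By (\ref{cross}), $\Gamma(x)\omega=\omega$. By (\ref{cross}) and (\ref{cross5}), the vector $\sigma x$ is tangent to the focal submanifold and orthogonal to all $P_\alpha P_\beta x$. For $M_1$, the same holds for $w=P_1P_2P_4x$.

\emph{The eigenvalues are not constant.} If they were, the derivative of $\Gamma$ in any direction would be a commutator with $\Gamma$. The function $y\mapsto\la\Gamma(y)\omega,\omega\ra$ would then be critical at $x$. But this function is $|\Omega y|^2=2-2\la\sigma y,y\ra$, and its derivative along $\sigma x$ is $-4$.

\emph{$(L_5)$ fails on $M_2$.} Take $v=\Omega x+\sigma x$ and $P(q)=P_2$. The skew matrix attached to $v$ is $\omega$. So $D=P_1P_2$ and $\Omega D+D\Omega=-2+2\sigma$. The expression in Lemma \ref{L5M2} equals $2$.

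\emph{$(L_5)$ fails on $M_1$.} Take $X=\Omega x+w+P_3w$. Since $P_3w=\pm\sigma x$, this vector is tangent, and the skew matrix attached to it is $\omega$. The sixteen vectors $P_Ix$, $I\subset\{1,2,3,4\}$, are orthonormal by (\ref{cross}). It follows that $p_3=2$, and that $\la P_\alpha\Omega x,X\ra$ equals $0$ for $\alpha=1,2,3$ and $1$ for $\alpha=4$. The expression in Lemma \ref{L5M1} equals $(\omega p)_4=-p_3=-2$.

This proves Proposition \ref{neg}.\hfill$\Box$

\begin{rem}
Condition (f) cannot be weakened to the constancy of $|\rho|$ and $|R|$. For the $M_2$ with $(16,111)$, the function $\Psi$ is a quartic invariant of the half-spin representation of $Spin(16)$. This is the isotropy representation of $E_8/Spin(16)$, whose only quartic invariants are the multiples of $|x|^4$. So $|\rho|$ and $|R|$ are constant on this inhomogeneous manifold.
\end{rem}

\section{\textbf{The homogeneous cases}}

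We now show that the manifolds in Theorem \ref{thmB} (g) are g.o. spaces. By (\ref{cong}), the multiplicities $(5,2)$, $(6,1)$ and the indefinite $(4,3)$ case reduce to the first two subsections. Note that an orbit of ambient isometries is a geodesic once its initial acceleration is normal to the submanifold.

\subsection{$M_1$ with $m=1,2$, or $m=4$ definite}
Here $M_1=\{x\in\F^{k\times2}~|~x^*x=\frac12\}$, with $\F=\R,\C,\mathbb H$. For a tangent vector $X$, consider the curve (cf. \cite{EAS})
$$\exp\big(2t(Xx^*-xX^*)\big)\,x\,\exp(-2t\,x^*X).$$
Its initial velocity is $X$. Its initial acceleration is $-2xX^*X$, which is normal.

\subsection{$M_2$ with $m\le3$, or $m=4$ definite}
Here $E=\F^k$ with $\F=\R,\C,\mathbb H,\mathbb H$, and the $P_iP_j$ ($i\neq j$) span the right multiplications by $\mathrm{Im}\,\F$. Write $v=x\xi+h$, with $\xi\in\mathrm{Im}\,\F$ and $h\perp x\F$. Then $\Omega$ acts on $E$ as multiplication by $c\xi$, where $c=1$ for $m\le3$ and $c=2$ for $m=4$.

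Define a skew-Hermitian $\F$-linear map $N$ of $E$, vanishing on the orthogonal complement of $x\F+h\F$, by
$$Nx=(1-c)x\xi+h,\qquad Nh=-|h|^2x-(1+c)h\xi.$$
Then $(\Omega+N)x=v$ and $(\Omega+N)v=-|v|^2x$. Extend $N$ to $E^\perp$ as $P_1NP_1$, so that it commutes with all $P_\alpha$. The operator $Z=P(q)P_0+\Omega+N$ generates isometries of $M_2$. We have $Zx=X$, and by (\ref{comm}),
$$Z^2x=-|X|^2x+2P(q)v+2P(\omega q)x=-|X|^2x+b.$$
This vector is normal, as required.

\subsection{The remaining cases with $g=4$}
We use a variant of a criterion of Gordon (\cite{Gor}; see also \cite{Tam}).

\begin{lem}\label{go}
Let $H\subset L$ be compact connected Lie groups. Let $\mathfrak l=\fh\oplus\fa\oplus\fu\oplus\fm$ be an $H$-invariant decomposition, orthogonal for a bi-invariant metric, such that $\fh\oplus\fa\oplus\fu$ is a subalgebra in which $\fa$ is central. Give $L/H$ the metric obtained by multiplying the bi-invariant one by $c_\fa,c_\fu,1$ on $\fa,\fu,\fm$. Suppose that for all $U\in\fu$ and $Y\in\fm$ there is $Z\in\fh$ with
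$$[Z,U]=0,\qquad[Z,Y]=[U,Y].$$
Then $L/H$ is a g.o. space.
\end{lem}

\begin{proof}
Right translations by $\exp\fa$ are isometries. Given $X=A+U+Y$, put
$$X^\flat=c_\fa A+c_\fu U+Y,\qquad W=X^\flat+(c_\fu-1)(Z-U).$$
The orbit $\exp(tW)\exp(t(1-c_\fa)A)H$ has initial velocity $X$ and momentum $\Ad(\exp tW)X^\flat$. The momentum is constant, since $[Z-U,X^\flat]=0$. As $L$ is transitive, the orbit is a geodesic.
\end{proof}

The lemma applies to the seven remaining manifolds as follows.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
$M$&$L/H$&$\fh\oplus\fa\oplus\fu$&$\dim\fa,\fu,\fm$&centralizer of $U\neq0$ in $\fh$\\\hline
$(2,2)$&$SO(5)/SO(2)SO(3)$&$\fh$&$0,0,6$&\\
$(2,2)$&$SO(5)/U(2)$&$\mathfrak{so}(4)$&$0,2,4$&$\mathfrak{su}(2)$\\
$(4,5)$&$SU(5)/SU(2)SU(3)$&$\mathfrak{s}(\fu(2)\oplus\fu(3))$&$1,0,12$&\\
$(4,5)$&$SU(5)/Sp(2)$&$\fu(4)$&$1,5,8$&$\mathfrak{su}(2)\oplus\mathfrak{su}(2)$\\
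$M_1(9,6)$&$Spin(10)/SU(5)$&$\fu(5)$&$1,0,20$&\\
$M_1(8,7)$&$Spin(9)/G_2$&$\mathfrak{so}(7)\oplus\mathfrak{so}(2)$&$1,7,14$&$\mathfrak{su}(3)$\\
$M_2(9,6)$&$Spin(10)/Spin(7)$&$\mathfrak{so}(8)\oplus\mathfrak{so}(2)$&$1,7,16$&$\mathfrak{su}(4)$\\\hline
\end{tabular}
\end{center}

The first four rows are the orbits described in \cite{TY}, \S2.2, with $U(5)$ restricted to its transitive subgroup $SU(5)$. Their isotropy summands are irreducible and inequivalent, so the metric has the required form.

For the last three rows, take the common eigenvectors of $\sd_{10}$, $\se_7$ and $\se_8$ from Section 4. There $\varphi_I=0$ for every $4$-set $I$ which is not a tetrad. This follows from (\ref{parity}), except when $m=8$ and $I$ consists of a Fano line and one of the indices $7,8$. In that case definiteness gives $\varphi_I=\pm\la P_\alpha x,x\ra=0$, where $\alpha$ is the other of these two indices.

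Thus two vectors $P_\alpha P_\beta x$ agree up to sign if their indices form a tetrad, and are orthogonal otherwise. Their Gram matrix, taken over all indices $0,\dots,m$, is the pull-back of the metric to $\mathfrak{so}(m+1)$. In the three cases its non-zero eigenvalues are
\begin{itemize}
\item $5$ on $\fa$ and $2$ on $\fm$;
\item $3$ on $\fu$ and $1$ on $\fa\oplus\fm$;
\item $4$ on $\fu$ and $1$ on $\fa\oplus\fm$.
\end{itemize}
The ranks $21,22,24$ equal $\dim M$, so $Spin(m+1)$ is transitive. The kernels are the spinor stabilizers shown in the table, and the metrics have the required form.

It remains to find $Z$ when $U\ne0$. In rows two and four, $\fm$ is $\C^2$ or $\C^2\oplus\C^2$, and $U$ preserves each $\C^2$. The factors $SU(2)$ are transitive on the spheres in these summands, so $Z$ exists.

In the last two rows, $\fm=\R^7\otimes\R^2$ or $\R^8\otimes\R^2$. Here $U$ is a multiple of the complex structure on $\C^3\subset\R^7$ or on $\C^4=\R^8$. The two components of $Y$ in $\C^3$ or $\C^4$ lie in a complex plane. Some element $Z$ of $\mathfrak{su}(3)$ or $\mathfrak{su}(4)$ agrees with $U$ on this plane.

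\begin{proof}[Proof of Theorem \ref{thmB}]
We have just shown (g)$\Rightarrow$(d). The implications (d)$\Rightarrow$(b)$\Rightarrow$(a) and (d)$\Rightarrow$(c)$\Rightarrow$(a) were recalled in the introduction, and (d)$\Rightarrow$(e)$\Rightarrow$(f) is clear. By Proposition \ref{neg}, each of (a) and (f) implies (g).
\end{proof}

\subsection{The case $g=6$}
\begin{proof}[Proof of Corollary \ref{corg}]
For $g\le3$ the focal submanifolds are points, spheres or Veronese planes, and the case $g=4$ is Theorem \ref{thmB}. For $g=6$ the root system is $G_2$. By Theorem \ref{thmA}, we need only consider the orbit with $d=2$. We use the notation of Section 2.

For multiplicity $1$, the spaces $\fk_0$ and $\fk_2$ are commuting lines in $\mathfrak{so}(4)$. Lemma \ref{go} applies to a finite cover, with $\fh=\fk_0$, $\fa=\fk_2$, $\fu=0$ and $\fm=\fk_1$.

For multiplicity $2$, identify $\fp$ with $\fk$, so that $\fn=\mathfrak{su}(2)$. The algebra $\R z_0\oplus\fk_2=\mathfrak{sp}(1)$ commutes with $\fn$ and acts on $\fk_1=\mathbb H^2$ by scalars. With the complex structure $\ad z_0$, the space $\fk_1$ is the irreducible $\fn$-module $\C^4$. The shape operators $A_\xi=\pm\ad z_0\ad\xi$ on $\fk_1$ are therefore a fixed multiple $\lambda$ of the spin $3/2$ matrices, and they vanish on $\fk_2$. Hence
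$$\tr A_b^2=10\lambda^2|b|^2,\qquad\sum A_\alpha A_bA_\alpha=\tfrac{11}4\lambda^2A_b.$$
The matrix $G$ is $Sp(1)$-invariant. By (\ref{euler2}) and (\ref{jac}), along a geodesic $\tr R_X^2$ equals a constant plus $\frac92\lambda^2|b|^2$.

Choose $X_2$ so that $J=3\ad X_2$ is a complex structure on $\fk_1$. It anticommutes with every $A_\xi$. Let $X_1(0)$ have weight $3/2$. Then $JX_1(0)$ has weight $-3/2$, so it is orthogonal to all $A_\xi X_1(0)$. From $X_1(t)=e^{tJ}X_1(0)$ we get $|b(t)|=|\cos2t|\,|b(0)|$, with $b(0)\ne0$. So $(L_5)$ fails.
\end{proof}

\section{\textbf{Rigidity and the problem of Besse}}

\begin{lem}\label{gauss}
Among focal submanifolds with $g=4$, the curvature tensor at a point determines the tensor $\la B(X,Y),B(Z,W)\ra$ at that point.
\end{lem}

\begin{proof}
The operator $S$ is determined by the curvature. Let $s$ be its least positive eigenvalue. Let $\mathcal E$ be the space of traceless symmetric endomorphisms vanishing on $\ker S$. It contains the space $\mathcal N$ of shape operators. On $\mathcal E$, define
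$$Q(h)=\sum\la A_\alpha,h\ra^2-\sum\tr(A_\alpha h)^2-2\tr(Sh^2).$$
By the Gauss equation, $Q(h)=\sum R_{ijkl}h_{ik}h_{jl}+|h|^2-2\tr(Sh^2)$, where $R_{ijij}$ is the sectional curvature. So $Q$ is intrinsic.

By (\ref{OT}), $\mathcal N$ lies in the eigenspace of $Q$ for the eigenvalue $\kappa=2\nu-\mu-3$. For $h\perp\mathcal N$, the inequality $|\tr(A_\alpha h)^2|\le|A_\alpha h|^2$ gives
$$Q(h)\le-\tr(Sh^2)\le-s|h|^2.$$
Thus $\kappa>-s$ if and only if $Q$ has an eigenvalue greater than $-s$, which is an intrinsic condition. When it holds, $\mathcal N$ is the top eigenspace of $Q$. Then $\sum A_\alpha\otimes A_\alpha$ is $\tr S/\dim\mathcal N$ times the orthogonal projection onto $\mathcal N$, and we are done.

Suppose now that $\kappa\le-s$, so that $\kappa<0$. We go through the classification.
\begin{itemize}
\item For $(4,5)$ we have $\kappa=3$ or $0$, so this case does not occur.
\item For $(2,2)$ we have $\kappa=-1$ and $\tr S=12$. On the Grassmannian, $S=2$. On $\C P^3$, the shape operators vanish on the two-dimensional isotropy summand, so $s=3$. This case does not occur either.
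\item For $M_1$ of OT-FKM type, $\kappa=2l-3m-5$ is negative only for $(1,1)$, $(2,1)$, $(4,3)$, $(5,2)$ and $(6,1)$. The definite $(4,3)$ case has $\kappa=-1$ and $S=3$, so it does not occur.
\item For $M_2$ of OT-FKM type, $\kappa=3m-l-2<0$ forces $l>2m$.
\end{itemize}
By (\ref{cong}), $M$ is therefore either the $M_1$ with $(1,1)$, or congruent to an $M_2$ with $l>2m$.

The first is recognized by $n=3$ and $\ker S\ne0$. For it $\mathcal N=\mathcal E$, since both have dimension two.

For the second, (\ref{S2}) shows that $\{P(q)x\}$ is the top eigenspace of $S$. So the splitting $X=P(q)x+v$ is intrinsic. Write $u=P(q)x$. By (\ref{B2}) and the Gauss equation,
$$|B(X,X)|^2=4|B(u,v)|^2=4\big(|u|^2|v|^2-\la R(u,v)v,u\ra\big).$$
Finally, two tensors $\la B,B\ra$ with the same curvature differ by a totally symmetric tensor. This difference vanishes if the quartics $|B(X,X)|^2$ agree.
\end{proof}

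\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\phi$ be the isometry. The values of $B$ span the normal space. By Lemma \ref{gauss}, the assignment $B(X,Y)\mapsto B'(\phi_*X,\phi_*Y)$ defines an isometry of the normal bundles.

This isometry preserves the normal connections, by the following standard argument. Let $\Theta_X$ be their difference, which is skew. By the Codazzi equations, $\la\Theta_XB(Y,Z),B(U,W)\ra$ is symmetric in $X,Y,Z$. It changes sign when the pairs $(Y,Z)$ and $(U,W)$ are exchanged, so it is also symmetric in $X,U,W$. It is then totally symmetric, and hence zero. Thus $\Theta=0$.

By the fundamental theorem of submanifolds, $\phi$ is the restriction of a linear isometry. The image of $M$ and the submanifold $M'$ are compact, connected and real analytic, and they share an open set. So they coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By the classification and Theorem \ref{thmB}, every focal submanifold other than those in the statement is homogeneous.

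Let $M$ have $g=4$ and lie outside the list (g). It is an $\cA$-manifold. Its Ricci eigenvalues are not constant, so it is neither Ricci parallel nor locally homogeneous. Both multiplicities are at least $3$. Hence $M$ is simply connected and is not a Riemannian product (\cite{TY}, Remark 1.2 and Proposition 1.1). Since $M$ is real analytic, a local splitting would give a global one by de Rham's theorem. So $M$ is not locally a product. The last assertion follows from Theorem \ref{thmC}.
\end{proof}

\end{document}
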